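\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{cyr}{"58}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}\newcommand{\vp}{\varpi}\newcommand{\ph}{\varphi}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\Kp}{K_{\mathfrak p}}
\newcommand{\bv}{\mathbf v}\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
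\numberwithin{equation}{section}

\begin{document}
\title{On the size of the Shafarevich-Tate groups of Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $p\ge5$ is a prime and $K=\Q(\zeta)$ is the field of $p$-th roots of unity. For $1\le a\le p-2$ put $b=1$ and $c=-a-1$. Write $F_a$ for the complete nonsingular curve with affine equation
\[
y^p=x^a(1-x)^b,
\]
and $J_a$ for its Jacobian. (Other values of $b$ give no new curves.) The ring $\Z[\zeta]$ acts on $J_a$ through $y\mapsto\zeta y$, and we put $\la=\zeta-1$. Our subject is the Shafarevich-Tate group $\Sh_a$ of $J_a$ over $K$. Dimensions are over $\F_p$, and implied constants are absolute.

The reduction of $F_a$ at the prime $\mathfrak p$ of $K$ above $p$ is governed by
\[
q=q(a)=(a^p+b^p+c^p)/p\in\F_p .
\]
The curve is \emph{tame} if $q=0$ and \emph{wild} otherwise. It is \emph{split} if $-2abcq$ is a non-zero square. Define $e=e(a)$ by the table
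\[
\begin{array}{l|cc}
 & p\equiv1\ (\mathrm{mod}\ 4) & p\equiv3\ (\mathrm{mod}\ 4)\\ \hline
\text{split} & 1 & 7\\
\text{otherwise} & 5 & 3
\end{array}
\]
For regular $p$, Faddeev's descent \cite{Fa} gives
\begin{equation}\label{eq:faddeev}
\rank J_a(\Q)+\dim\Sh_a[\la]=\frac{p-e}{4}-1 .
\end{equation}
The problem is to decide how the right side is shared between the two terms on the left. For regular primes, the earlier results read as follows.

\begin{theorem}[McCallum \cite{Mc}, McCallum and Tzermias \cite{MT}]\label{thm:old}
Let $p>5$ be regular.
\begin{enumerate}
\item[(a)] If $e=1$, then $\Sh_a[\la]/\la\Sh_a[\la^2]$ has dimension $2$.
\item[(b)] If $e=3$, $p\ge19$ and $q^3+abcB_{p-3}\not\equiv0\pmod p$, then $\Sh_a[\la^3]$ is a non-zero free module over $\Z[\zeta]/(\la^3)$.
\end{enumerate}
\end{theorem}

Each part yields $\dim\Sh_a[\la]\ge2$. Levitt and McCallum \cite{LM} found further elements for certain irregular primes, and Shu \cite{Sh} studied the Selmer groups of twists of $J_a$. Flynn and Shnidman \cite{FS} obtained arbitrarily large $p$-torsion in Shafarevich-Tate groups, but for other families, in which the primes of bad reduction vary. We know of no earlier lower bound for $\dim\Sh_a[\la]$ that grows with $p$. We prove one that is linear in $p$, by carrying out a number of descents proportional to $p$. Let $i(p)$ be the number of even $k$ with $2\le k\le p-3$ and $p\mid B_k$.

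\begin{theorem}\label{thm:main}
Let $p\ge5$ be any prime, let $r\ge0$ be an integer, and put $\rho=r+2i(p)+2$. Then the inequality $\dim\Sh_a[\la]\le r$ holds
\begin{enumerate}
\item[(a)] for at most $3100\rho$ of the wild curves $F_a$;
\item[(b)] for at most $60\rho+O(p^{2/3})$ of all the curves $F_a$.
\end{enumerate}
\end{theorem}

Thus, for regular $p$ in either class modulo $4$, all but a bounded number of the wild curves have $\Sh_a[\la]\ne0$. Taking $r$ proportional to $p$, we obtain the exact order of magnitude of $\dim\Sh_a[\la]$ and of $\log|\Sh_a[p]|$.

\begin{corollary}\label{cor:size}
If $p$ is regular and sufficiently large, then for more than half of the values of $a$ we have
\[
\frac p{121}\le\dim\Sh_a[\la]\le\frac p4,\qquad
p^{\,p^2/7400}\le|\Sh_a[p]|\le p^{\,p^2/4},
\]
and $\rank J_a(\Q)\le(\frac14-\frac1{121})p$.
\end{corollary}

The method also determines the shortest cyclic summands. The two parts of Theorem~\ref{thm:old} concern the first term of the following pattern.

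\begin{theorem}\label{thm:structure}
Let $p$ be regular and $N\ge1$. For all but $O(N^2p^{2/3})$ values of $a$,
\[
\Sh_a[p^\infty]\simeq\bigoplus_{j=0}^{N-1}\bigl(\Z[\zeta]/(\la^{e+8j})\bigr)^2\ \oplus\ \Sh',
\]
where $\Sh'[\la^{e+8N}]$ is free over $\Z[\zeta]/(\la^{e+8N})$.
\end{theorem}

One would like to have $\dim\Sh_a[\la]\sim p/4$ for all $p$ and $a$, and we do not prove this. Our results are asymptotic and do not identify the exceptional curves. In particular we do not recover the explicit condition in Theorem~\ref{thm:old}(b). Also, Theorem~\ref{thm:main} says nothing when $i(p)>p/120$. Although $i(p)\le9$ for $p<2^{31}$ \cite{HHO}, as far as we know it has not been proved that $i(p)<p/120$ for infinitely many $p$.

As is pointed out in \cite{MT}, descents beyond the second involve global quantities. We do not evaluate them. We show instead that they are polynomials of small degree in $a$, while the local condition at $\mathfrak p$ depends only on $q$, up to codimension one. A curve with small $\Sh_a[\la]$ then gives a point $(a,q)$ of very high multiplicity on a Wronskian curve, and such points are few.

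The use of eigenspaces, and of power sums over the CM type, comes from \cite{Mc,MT}. The universal character of Section~\ref{sec:formulas} is a truncation of Ihara's power series \cite{Ih}. Section~\ref{sec:local} replaces McCallum's rigid analytic approximation by a calculation with periods of the kind used in \cite{Ki,FF}. In Section~\ref{sec:count}, the first lemma is in the spirit of Dyson's lemma. The second adapts the form of Stepanov's method due to Mit'kin and Heath-Brown \cite{Mi,HB}; see also \cite{GW}.

\section{Formulas for the Selmer groups}\label{sec:formulas}

We drop the subscript $a$ when it is not needed. Put $d=(p-1)/2$, $\Delta=\Gal(K/\Q)$ and $\cO=\Z_p[\zeta]$, and let $\kappa$ be the Teichm\"uller character of $\Delta$. Choose $\vp\in\cO$ with $\vp^{p-1}=-p$ and $\vp\equiv\la\pmod{\la^2}$. Then $\Delta$ acts on $\vp$ through $\kappa$, and $\zeta\equiv\exp(\vp)\pmod p$. In characteristic $p$ we only take exponentials in ideals whose $(p-1)$-st power vanishes. The Tate module $T=T_pJ$ is free of rank one over $\cO$. The group $G_\Q$ acts on it semilinearly, and $G_K$ acts through a character $\psi=\psi_a$ with values in $\cO^\times$. The rational point $(0,0)-\infty$ identifies $J[\la]$ with $\F_p$.

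Let $\Gamma$ be the Galois group over $\Q$ of the maximal pro-$p$ extension of $K$ unramified outside $p$, and fix a splitting $\Gamma=\Gamma_K\rtimes\Delta$. Since $J$ has good reduction outside $p$, the $\la^k$-Selmer group $S_k$ is the subgroup of $H^1(\Gamma_K,J[\la^k])$ cut out by the local condition at $\mathfrak p$. Put
\[
S=S_1,\qquad S^k=\vp^{k-1}S_k\subset S .
\]
Then $S^k$ is the inverse image of $\vp^{k-1}\Sh[\la^k]$ under $S\to\Sh[\la]$. We write $S(m)$ and $S^k(m)$ for the $\kappa^{-m}$-eigenspaces, viewed inside $H^1(\Gamma,\F_p(m))$. Similarly, $L(m)\subset H^1(\Q_p,\F_p(m))$ is the corresponding eigenspace of the Kummer image of $J(\Kp)$.

For $2\le m\le p-2$ the group $H^1(\Q_p,\F_p(m))$ is a line, called $V(p-m)$ in \cite{MT}. By Faddeev's calculation (\cite{Fa}; see also \cite{Mc}), in this range
\begin{equation}\label{eq:L}
L(m)\ne0\iff
\begin{cases}
m\le d-1\ \text{or}\ m=d+1&\text{if $F_a$ is split},\\
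m\le d&\text{otherwise.}
\end{cases}
\end{equation}
Let $I$ be the set of $m\in[2,p-2]$ for which $H^1(\Gamma,\F_p(m))\to H^1(\Q_p,\F_p(m))$ is non-zero.

\begin{lemma}\label{lem:I}
If $m\in I$ is even, then $p\mid B_m$. If $m\in[2,p-2]$ is odd and $m\notin I$, then $p\mid B_{p-m}$.
\end{lemma}

\begin{proof}
For even $m$, Kummer theory identifies $H^1(\Gamma,\F_p(m))$ with the $\kappa^{p-m}$-part of the $p$-torsion of the class group of $K$. So the first claim is Herbrand's theorem \cite[Theorem 6.17]{Wa}. By Poitou-Tate duality exactly one of $m$ and $p-m$ lies in $I$, and this gives the second.
\end{proof}

If $p$ is regular, then $H^1(\Gamma_K,\mu_p)$ consists of $p$-units. For $2\le m\le p-2$, the group $H^1(\Gamma,\F_p(m))$ is then a line if $m$ is odd and zero if $m$ is even. The two remaining eigenspaces, generated by $\zeta$ and $p$, fail the local condition. So in this case $S$ is the direct sum of the lines $S(m)$, with $m$ in
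\begin{equation}\label{eq:M}
\cM=\{m\ \text{odd}:\ 3\le m\le(p+2-e)/2\}.
\end{equation}
This is the source of \eqref{eq:faddeev}.

Now fix an integer $n\ge1$ with $4n\le p-5$, and put
\[
m_0=d+1-n,\qquad \cN=\{m_0,m_0+1,\dots,d+n\},\qquad R=\cO/\la^{2n}=\F_p[\vp]/(\vp^{2n}).
\]
Consider the $\Gamma$-module $X=J[\la^{2n}]\otimes\F_p(d+n)$. It is free of rank one over $R$, and $\vp^jX/\vp^{j+1}X\simeq\F_p(m_0+j)$. Let $\Sel(X)\subset H^1(\Gamma,X)$ and $L(X)\subset H^1(\Q_p,X)$ be the $\kappa^{-d-n}$-eigenspaces of $S_{2n}$ and of the local Kummer image.

\begin{lemma}\label{lem:dim}
We have $\dim L(X)\le n$ and
\[
\dim\Sel(X)=\sum_{m\in\cN}\dim S^{d+n+1-m}(m)\ \ge\ \sum_{m\in\cN}\dim S(m)-\dim\Sh[\la].
\]
\end{lemma}

\begin{proof}
Filter $X$ by the submodules $\vp^jX$. The graded pieces have no invariants, so $H^1(\Gamma,\vp^{j+1}X)$ injects into $H^1(\Gamma,\vp^jX)$. The sequences $S_{k-1}\to S_k\to S^k\to0$ are exact, and the equality follows. The inequality holds because every $S^k$ contains the image of $J(K)$. Locally, the same filtration gives $\dim L(X)\le\sum_{m\in\cN}\dim L(m)$, which is $n$ by \eqref{eq:L}.
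\end{proof}

We next describe how $\psi_a$ varies with $a$. Let $\Lambda=\F_p[A,B]/\fn^{2n}$, where $\fn=(A,B)$, and let $\Delta$ act on $A$ and $B$ through $\kappa$. By \emph{specialization at $a$} we mean the map $\Lambda\to R$ given by $A\mapsto a\vp$, $B\mapsto\vp$. Since $2n\le p-2$, an element of $\Lambda$ is determined by its $p-2$ specializations.

\begin{lemma}\label{lem:Psi}
There is a $\Delta$-equivariant character $\Psi:\Gamma_K\to\Lambda^\times$ which specializes to $\psi_a\bmod\la^{2n}$ for every $a$. It is trivial modulo each of $A$, $B$ and $A+B$. In particular $\psi_a\equiv1\pmod{\la^2}$.
\end{lemma}

\begin{proof}
By Chebotarev's theorem, a given $\sigma\in\Gamma_K$ acts on all the $J_a[p]$ as the Frobenius element at one prime $\mathfrak l\nmid p$. By Weil \cite{We}, that element acts as $-\sum_{x\ne0,1}\chi(x)^a\chi(1-x)^b$, where $\chi$ is a character of order $p$ of the residue field, independent of $a$. Write $\chi(x)=\zeta^{i_x}$ and $\chi(1-x)=\zeta^{j_x}$, and put
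\[
\Psi(\sigma)=-\sum_{x\ne0,1}\exp(i_xA+j_xB).
\]
This has the right specializations. Hence $\Psi$ is well defined, multiplicative and equivariant. Finally, the Jacobi sum equals $1$ when $(a,b)$ is replaced by $(0,1)$, $(1,0)$ or $(1,-1)$.
\end{proof}

The eigenvalues of $\zeta$ on the tangent space of $J$ are the $\zeta^k$ with $k$ in the CM type
\[
H=\{k\in\F_p^\times:\ \langle ka/p\rangle+\langle kb/p\rangle+\langle kc/p\rangle=1\},
\]
where $\langle\,\cdot\,\rangle$ is the fractional part. This set has $d$ elements. We write $\tilde k$ for the Teichm\"uller lift of $k$.

\begin{lemma}\label{lem:delta}
There is $\delta(A,B)\in\Lambda$, congruent to $1$ modulo $AB(A+B)$, such that for every $a$
\[
\prod_{k\in H}(1-z/k)\equiv\exp(-qz)\,\delta(az,z)\pmod{z^{2n}} .
\]
\end{lemma}

\begin{proof}
Put $\beta_j=p^{-1}\sum_{k=1}^{p-1}k\tilde k^{-j}$ for $1\le j\le p-2$. The sum of fractional parts in the definition of $H$ equals $2$ off $H$, so
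\[
\sum_{k\in H}\tilde k^{-j}=-(\tilde a^j+\tilde b^j+\tilde c^j)\beta_j .
\]
Now $\beta_j=0$ for even $j$, $\beta_j\in\Z_p$ for $j>1$, and $p\beta_1\equiv-1\pmod p$. As $\tilde a\equiv a^p\pmod{p^2}$, the sum with $j=1$ is congruent to $q$. So we may take
\[
\delta=\exp\Bigl(\sum_{3\le j<2n,\ j\ \mathrm{odd}}\frac{\beta_j}{j}\bigl(A^j+B^j-(A+B)^j\bigr)\Bigr).\qedhere
\]
\end{proof}

\section{The local approximation}\label{sec:local}

Let $C$ be the completion of an algebraic closure of $\Kp$, and $C^\flat$ its tilt. Let $\cO^\flat\subset C^\flat$ be the valuation ring and $\fm$ its maximal ideal. Write $\pi$ for $\vp$ regarded as an element of $\Kp$, and choose $u=(\pi,\pi^{1/p},\dots)\in C^\flat$. We normalize valuations by $v(\pi)=v(u)=1$. Put $E=\F_p((u))$ and $E_0=\F_p((u^{p-1}))$.

The theory of the field of norms \cite{Wi} identifies $G_E$ with the stabilizer of $u$ in $G_{\Kp}$, and $G_{E_0}$ with the stabilizer of $u^{p-1}$ in $G_{\Q_p}$. The quotient $G_{E_0}/G_E=\Delta$ acts on $u$ through $\kappa$. Let $\ph$ be the Frobenius. For a finite $\F_p[G_E]$-module $M$, Artin-Schreier theory gives
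\[
H^1(E,M)=D(M)/(\ph-1)D(M),\qquad D(M)=(E^{\rm sep}\otimes M)^{G_E}.
\]
Here $f\in D(M)$ corresponds to the cocycle $(\sigma-1)y$, where $(\ph-1)y=f$.

For $1\le m\le p-2$ choose $w_m$ with $w_m^p-w_m=u^{-m}$. For $\sigma\in G_{\Kp}$ we have $v(\sigma u/u-1)\ge p$. So there is a unique $\nu_m(\sigma)\in\F_p$ with
\begin{equation}\label{eq:nu}
v\bigl(\sigma w_m-w_m-\nu_m(\sigma)\bigr)\ge p-m .
\end{equation}
The map $\nu_m$ is a character of $G_{\Kp}$, and its restriction to $G_E$ is the class of $u^{-m}$. Taking eigenspaces, we see that
\begin{equation}\label{eq:line}
H^1(\Q_p,\F_p(m))\ \text{restricts isomorphically onto}\ \F_p\,u^{-m}\qquad(2\le m\le p-2).
\end{equation}
We abbreviate $w=w_1$ and $\nu=\nu_1$. Put $z=\vp/u$ and $\delta_a=\delta(az,z)\in E\otimes R$, and let $\bv$ be a basis of $T$. The aim of this section is the following.

\begin{proposition}\label{prop:local}
Let $y\in(E^{\rm sep}\otimes R)^\times$ satisfy $\ph y=\delta_ay$. Then $\sigma y=\psi(\sigma)y$ for $\sigma\in G_E$, so that $\bb=\delta_a^{-1}y^{-1}\bv$ is a basis of $D(T/\la^{2n})$. For every $m\le d-1$, the class of
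\[
u^{-m}\exp(qz)\,\bb
\]
in $H^1(E,T/\la^{2n})$ is the restriction of an element of the Kummer image of $J(\Kp)$.
\end{proposition}

We work in the ring $W=W(C^\flat)\otimes_{\Z_p}\cO$, on which $\ph$ and $G_{\Kp}$ act $\cO$-linearly. Its elements are the series $\sum_{j\ge0}[x_j]\vp^j$ with $x_j\in C^\flat$. Define
\[
W^{++}\subset W^+\subset\cA\subset W
\]
by the conditions $v(x_j)>0$, $v(x_j)\ge0$ and $v(x_j)\ge-j/p$ respectively. Then $W^+$ and $\cA$ are $[u]$-adically complete, Galois stable subrings, and $W^{++}$ is an ideal of $W^+$. Put $Z=\vp/[u^{1/p}]\in\cA$, and note that $1+Z\cA\subset\cA^\times$.

For $k\in\F_p^\times$ let $\iota_k:\cO\to C$ be the embedding $\vp\mapsto\tilde k\pi$. Fontaine's map $\theta$ and $\iota_k$ define an equivariant homomorphism $\theta_k:\cA[1/[u]]\to C$. Its kernel on $W^+$ is generated by $[u]-\tilde k^{-1}\vp$ (see \cite{FF}). Put
\[
h=\prod_{k\in H}\bigl([u]-\tilde k^{-1}\vp\bigr).
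\]
An element of $W^+$ is divisible by $h$ if and only if $\theta_k$ kills it for all $k\in H$. For $\sigma\in G_{\Kp}$ it follows that $\sigma h/h$ is a unit of $W^+$. Reduction modulo $W^{++}$ shows that this unit lies in $1+W^{++}$. For $i\ge1$ and all $k$, the element $\theta_k(\ph^ih)$ lies in $\Kp$ and has valuation $d$.

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item[(a)] Let $s\ge0$, $f\in[u^{-s}]\ph(\cA)$ and $g\in1+\ph(Z\cA)$. Every solution modulo $\vp$ of $\ph y=gy+f$ lifts to a solution in $W$, and every solution in $W$ lies in $[u^{-s/p}]\cA$.
\item[(b)] We have $\cA\subset[u^{-d/p}](W^++h\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Solve for the coefficients of $y$ successively. If the terms before $[y_j]\vp^j$ lie in $[u^{-s/p}]\cA$, then $y_j^p-y_j$ is a prescribed element of valuation at least $-s-j$. Such an equation is soluble, and every solution has $v(y_j)\ge-(s+j)/p$.

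(b) Modulo $[u]W^+$, the element $h$ is a unit times $\vp^d$. Hence $Z^d\in[u^{-d/p}]hW^++[u^{1/2}]W^+$. Since $\cA\subset[u^{-d/p}]W^++Z^d\cA$, we obtain
\[
\cA\subset[u^{-d/p}](W^++h\cA)+[u^{1/2}]\cA .
\]
Now iterate.
\end{proof}

The next lemma is an explicit form of the Bloch-Kato exponential. We use Tate's decomposition \cite{Ta} of $T\otimes_{\Z_p}C=\bigoplus_kC(\iota_k\psi)$, in which $C(\iota_k\psi)\simeq C(1)$ for $k\in H$ and $C(\iota_k\psi)\simeq C$ for $k\notin H$.

\begin{lemma}\label{lem:exp}
Let $\phi\in W^{++}$ satisfy
\begin{equation}\label{eq:inv}
\sigma\theta_k(\phi)=\theta_k\bigl(\psi(\sigma)^{-1}\,\sigma h/h\bigr)\,\theta_k(\phi)\qquad(k\in H,\ \sigma\in G_{\Kp}).
\end{equation}
Suppose that $f'\in D(T/\la^{2n})$ is congruent to $(\phi/h)\bv$ modulo $\fm\otimes T/\la^{2n}$. Then the class of $f'$ is the restriction of an element of the Kummer image of $J(\Kp)$.
\end{lemma}

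\begin{proof}
Put $f=(\phi/h)\bv$. By \eqref{eq:inv}, $\psi(\sigma)\sigma(\phi)h/\sigma h-\phi$ is divisible by $h$ in $W^+$. The quotient lies in $W^{++}$, because $W^+/W^{++}$ is a domain. Thus $(\sigma-1)f\in W^{++}\bv$. By Lemma~\ref{lem:A}(a) there is $x\in\cA[1/[u]]\bv$ with $(\ph-1)x=f$. The series
\[
\xi(\sigma)=(\sigma-1)x+\sum_{i\ge0}\ph^i\bigl((\sigma-1)f\bigr)
\]
converges in the weak topology and is fixed by $\ph$. So $\xi$ is a cocycle of $G_{\Kp}$ with values in $T$.

For $k\notin H$, the image of $\xi$ in $C(\iota_k\psi)$ is the coboundary of
\[
\theta_k(x)+\sum_{i\ge0}\frac{\theta_k(\ph^i\phi)}{\theta_k(\ph^ih)}\,\bv .
\]
This series converges, since the numerators tend to $0$ and the denominators have valuation $d$. Also $H^1(\Kp,C(i))=0$ for $i\ge1$ \cite{Ta}. Therefore $\xi$ dies in $H^1(\Kp,T\otimes C)$, and hence also in $H^1(\Kp,T\otimes B_{\rm dR}^+)$. By \cite[Example 3.11]{BK}, the kernel of the map from $H^1(\Kp,T\otimes\Q_p)$ to $H^1(\Kp,T\otimes B_{\rm dR})$ is spanned by Kummer classes. The quotient of $H^1(\Kp,T)$ by the Kummer image is $T_pH^1(\Kp,J)$, which is torsion free. So $\xi$ lies in the Kummer image.

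Finally, reduce modulo $\la^{2n}$ and put $x'=x+\sum_{i\ge0}\ph^i(f-f')$. Then $(\ph-1)x'=f'$, and $(\sigma-1)x'=\xi(\sigma)$ for $\sigma\in G_E$.
\end{proof}

To apply this we need a period for $\psi$. By Lemma~\ref{lem:A}(a) there is $\tau\in1+Z\cA$ with $\ph\tau=(h/[u^d])\tau$. By Lemma~\ref{lem:delta} we may normalize it so that $\tau\equiv1-qw\vp\pmod{\vp^2}$. Then $\Omega=[u^{1/2}]\tau$ satisfies $\ph\Omega=h\Omega$.

For $\sigma\in G_{\Kp}$ put $\gamma_\sigma=\prod_{i\ge0}\ph^i(h/\sigma h)\in1+W^{++}$. Both $\sigma\Omega$ and $\gamma_\sigma\Omega$ solve the equation $\ph x=\sigma(h)x$. Since $\gamma$ is a cocycle, there is a character $\psi_0:G_{\Kp}\to\cO^\times$ with
\begin{equation}\label{eq:Omega}
\sigma\Omega=\psi_0(\sigma)\gamma_\sigma\Omega .
\end{equation}
Moreover $\theta_k(\gamma_\sigma)=\theta_k(h/\sigma h)$ for all $k$, because $\theta_k(\ph^ih)\in\Kp^\times$ for $i\ge1$. Let $\epsilon$ be the quadratic character of $\Kp(\sqrt\pi)/\Kp$.

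\begin{lemma}\label{lem:psi}
On $G_{\Kp}$ we have $\psi=\psi_0\,\epsilon\,\zeta^{q\nu}\,\epsilon'$, where $\epsilon'$ is unramified and $\epsilon'\equiv1\pmod{\la^{2n}}$.
\end{lemma}

\begin{proof}
Consider the product of $\theta_k(\Omega)\ne0$ and $h$. If $k\notin H$, regard it as an element of $C$ by applying $\theta_k$ to $h$. If $k\in H$, regard it as an element of $(\ker\theta_k/(\ker\theta_k)^2)[1/p]\simeq C(1)$. In both cases it is non-zero, and by \eqref{eq:Omega} it is an eigenvector with character $\iota_k\psi_0$. Hence $C(\iota_k(\psi/\psi_0))\simeq C$ for all $k$. By Sen's theorem \cite{Se}, a representation that becomes trivial over $C$ has finite image on inertia. So this holds for $\psi/\psi_0$.

By \eqref{eq:Omega}, $\sigma\tau/\tau\in\psi_0\epsilon(\sigma)(1+W^{++})$. Reducing modulo $\vp^2$ and using \eqref{eq:nu}, we find that $\psi_0\epsilon\equiv\zeta^{-q\nu}\pmod{\vp^2}$. By Lemma~\ref{lem:Psi}, the character $\epsilon'$ defined by the stated formula therefore takes values in $1+\vp^2\cO$. This group is torsion free, so $\epsilon'$ is unramified.

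The element $y_0=\tau\exp(qw\vp)$ of $E^{\rm sep}\otimes R$ satisfies $\ph y_0=\delta_ay_0$, by Lemma~\ref{lem:delta}. The group $G_E$ acts on it through $\psi_0\epsilon\zeta^{q\nu}$. Let $g\in G_{E_0}$ act on both factors of $E^{\rm sep}\otimes R$. It fixes $\delta_a$, so it multiplies $y_0$ by an element of $R^\times$. Hence the character $\chi=\psi_0\epsilon\zeta^{q\nu}\bmod\la^{2n}$ of $G_E$ satisfies $\chi(g\sigma g^{-1})=g\chi(\sigma)$. The same is true of $\psi$, and so of $\epsilon'$. But $\epsilon'$ is unramified, so $\epsilon'(g\sigma g^{-1})=\epsilon'(\sigma)$. Its values in $1+\vp R$ are thus fixed by $\Delta$, and hence equal to $1$. Since $G_E$ maps onto the unramified quotient of $G_{\Kp}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The solution $y$ is unique up to $R^\times$, and the first assertion was shown in the proof of Lemma~\ref{lem:psi}. Choose $\beta\in(W(\overline\F_p)\otimes\cO)^\times$ with $\sigma\beta=\epsilon'(\sigma)\beta$. Its reduction lies in $R^\times$, so we may take $y=\tau\exp(qw\vp)\beta$.

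We first construct a period for $\zeta^{-q\nu}$. Put $x=uw^{p-1}\in\cO^\flat$. By \eqref{eq:nu}, the group $\ker\nu$ fixes $\theta([x])$ modulo $p$. By Ax's theorem \cite{Ax} there is $\alpha\in C$, fixed by $\ker\nu$, with
\[
v\bigl(\alpha-\theta([x])\bigr)\ge p-1-\frac p{p-1}\ge p-3 .
\]
For $j\in\F_p$ choose $\sigma_j\in G_E$ with $\nu(\sigma_j)=j$. Choose $\alpha_j\in[u(w+j)^{p-1}]+[u^{p-3}]W(\cO^\flat)$ with $\theta(\alpha_j)=\sigma_j\alpha$, and put
\[
\eta=-\sum_{j\in\F_p}\zeta^{qj}\alpha_j\in W^+ .
\]
Then $G_{\Kp}$ acts on $\theta_k(\eta)$ through $\iota_k\zeta^{-q\nu}$, for every $k$. Since $\sum_j(w+j)^{p-1}j^l=-(-w)^l$ for $0\le l<p-1$, we have
\begin{equation}\label{eq:eta}
\eta\equiv u\exp(-qw\vp)\pmod{(p,[u^{p-3}])W^+}.
\end{equation}
Now $v(w)=-1/p$ and $p\in[u^{2d/p}]\cA$, so \eqref{eq:eta} gives $\eta\in[u^{2d/p}]\cA$.

Given $m\le d-1$, put
\[
\phi_0=[u]^{d-1-m}\eta\beta^{-1}\tau^{-1}=[u]^{d-1-m}[u^{1/2}]\,\eta\,\beta^{-1}\Omega^{-1}.
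\]
By \eqref{eq:Omega} and Lemma~\ref{lem:psi}, $\phi_0$ satisfies \eqref{eq:inv}. By Lemma~\ref{lem:A}(b) we can write $\phi_0=\phi+hg$ with $\phi\in[u^{d/p}]W^+\subset W^{++}$ and $g\in[u^{d/p}]\cA$. Then $\phi$ also satisfies \eqref{eq:inv}.

Reduce modulo $\vp^{2n}$, and recall that $2n\le d-2$. For $j<2n$, the coefficient of $\vp^j$ in $g$ has valuation at least $(d-j)/p>0$. The error term in \eqref{eq:eta} contributes to the coefficient of $\vp^j$ in $\phi_0/h$ an element of valuation at least $p-3-d-j>0$. So, modulo $\fm\otimes T/\la^{2n}$,
\[
\frac\phi h\,\bv\equiv u^{-m}\prod_{k\in H}(1-z/k)^{-1}\,y^{-1}\bv=u^{-m}\exp(qz)\,\bb .
\]
Lemma~\ref{lem:exp} completes the proof.
\end{proof}

\section{Computation of the Selmer group}\label{sec:selmer}

We now turn the descent into a question about polynomials in one variable $t$.

\begin{proposition}\label{prop:global}
For the $n$ odd integers $m\in\cN$ there are forms $f_m\in\F_p[A,B,t]$ of degree $d+n-m$, independent of $a$, with
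\[
f_m\equiv t^{d+n-m}\pmod{AB(A+B)},
\]
which have the following property. Let $s_n(a)$ be the dimension of the space of multiples of $(t-q(a))^n$ in the span of the polynomials $f_m(a,1,t)$. Then
\[
s_n(a)\ge\frac n2-2-2i(p)-\dim\Sh_a[\la].
\]
If $p$ is regular, then also $\dim\Sel(X)\le s_n(a)+1$.
\end{proposition}

We first choose local coordinates that are uniform in $a$. Make $\Lambda$ a $\Gamma$-module by letting $\Gamma_K$ act through $\Psi$ and $\Delta$ by ring automorphisms. For $m\in\cN$ put
\[
M_m=(\Lambda/\fn^{d+n+1-m})\otimes\F_p(m).
\]
Its composition factors are of the form $\F_p(m')$ with $m'\in\cN$. Multiplication by a form of degree $j$ is a $\Gamma$-map $M_{m+j}\to M_m$. Fix a generator of $X$ that is an eigenvector for $\Delta$. Specialization at $a$, followed by multiplication by $\vp^{m-m_0}$, then gives a $\Gamma$-map $M_m\to X$.

Write $\delta_u=\delta(A/u,B/u)$, and solve $\ph y=\delta_uy$ with $y\in1+E^{\rm sep}\otimes\fn$. By Proposition~\ref{prop:local}, the character through which $G_E$ acts on $y$ has the same specializations as $\Psi$, and so equals $\Psi$. Thus $y^{-1}$ is a basis of $D(\Lambda)$. Since $\Delta$ fixes $\delta_u$, it preserves $\Lambda y^{-1}$, and by averaging we may assume that it fixes $y^{-1}$. Put $\bb=\delta_u^{-1}y^{-1}$. This specializes to a basis of $D(X)$ as in Proposition~\ref{prop:local}, which we also call $\bb$.

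For $m'\in\cN$ we have $H^0(E_0,\F_p(m'))=0=H^2(E_0,\F_p(m'))$. The group $H^1(E_0,\F_p(m'))$ has as a basis the $u^{-i}$ with $i>0$, $p\nmid i$ and $i\equiv m'\pmod{p-1}$. By d\'evissage, $H^1(E_0,M_m)$ has as a basis the classes
\[
\mu\,u^{-i}\,\bb,\qquad i>0,\quad p\nmid i,\quad i\equiv m+\deg\mu\pmod{p-1},
\]
where $\mu$ runs through the monomials of degree at most $d+n-m$. Define a linear map $\ell$ from $H^1(E_0,M_m)$ to the forms of degree $d+n-m$ in $A,B,t$ by
\[
\ell(\mu\,u^{-i}\,\bb)=
\begin{cases}
\mu\,(-t)^{d+n-i}/(d+n-i)!&\text{if }i=m+\deg\mu,\\
0&\text{otherwise.}
\end{cases}
\]
In the same way define $\ell:H^1(E_0,X)\to\F_p[t]$. It sends $\vp^ju^{-i}\bb$ to $(-t)^{d+n-i}/(d+n-i)!$ if $i=m_0+j$, and the other basis elements to $0$. These maps commute with multiplication by forms, and they turn specialization at $a$ into the substitution $(A,B)=(a,1)$.

\begin{lemma}\label{lem:ell}
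The multiples of $(t-q)^n$ have codimension at most $1$ in $\ell(L(X))$.
\end{lemma}

\begin{proof}
Let $m_0\le m\le d-1$. The class of $\vp^{m-m_0}u^{-m}\exp(qz)\bb$ in $H^1(E,X)$ is fixed by $\Delta$. By Proposition~\ref{prop:local} and averaging, it comes from $L(X)$. Its image under $\ell$ is $(q-t)^k/k!$, where $k=d+n-m$. This gives $n-1$ independent multiples of $(t-q)^n$, and $\dim L(X)\le n$ by Lemma~\ref{lem:dim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
For irregular $p$, global classes need not lift from $\F_p(m)$ to $M_m$. We therefore pass to the universal $p$-Frattini cover $\tilde\Gamma\to\Gamma$ \cite[Chapter 22]{FJ}. The group $\tilde\Gamma$ has $p$-cohomological dimension at most $1$, the kernel of the cover is a pro-$p$ group, and no proper closed subgroup of $\tilde\Gamma$ maps onto $\Gamma$. If a cocycle $\tilde\Gamma\to\F_p(m)$ were non-zero on the kernel, its zero set would be such a subgroup. Hence
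\[
H^1(\tilde\Gamma,\F_p(m))=H^1(\Gamma,\F_p(m)).
\]
Call the dimension of this space $h_m$. As $E_0$ has characteristic $p$, the group $G_{E_0}$ also has $p$-cohomological dimension at most $1$. So $G_{E_0}\to\Gamma$ lifts to $\tilde\Gamma$ \cite[I.3.4]{Sr}. We use one such lift to define $\ell$ on the cohomology of $\tilde\Gamma$. On classes inflated from $\Gamma$ this agrees with the previous definition.

For $m\in I\cap\cN$, take a class in $H^1(\Gamma,\F_p(m))$ with non-zero localization, and lift it to $\xi_m\in H^1(\tilde\Gamma,M_m)$. By \eqref{eq:line} we can scale $\xi_m$ so that
\[
\ell(\xi_m)=t^{d+n-m}+\sum_{j\ge1}c_{m,j}(A,B)\,t^{d+n-m-j},
\]
where $c_{m,j}$ is a form of degree $j$. Subtracting multiples of the $\xi_{m+j}$ by forms, we arrange that $c_{m,j}=0$ whenever $m+j\in I$.

Modulo any one of $A$, $B$ and $A+B$, both $\Psi$ and $\delta$ are trivial. The module $M_m$ then becomes $\bigoplus_j\F_p(m+j)$, and $\bb$ becomes $1$. So, up to a non-zero factor, the reduction of $c_{m,j}$ is the coefficient of $u^{-m-j}$ in the restriction of a class in $H^1(\Gamma,\F_p(m+j))$. This vanishes if $m+j\notin I$. Hence every $c_{m,j}$ is divisible by $AB(A+B)$. For odd $m\in\cN$, put $f_m=\ell(\xi_m)$ if $m\in I$, and $f_m=t^{d+n-m}$ otherwise.

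Fix $a$. Let $I'$ be the set of odd elements of $I\cap\cN$, and let $Y\subset H^1(\tilde\Gamma,X)$ be spanned by the specializations of the $\xi_m$ with $m\in I'$. The polynomials $f_m(a,1,t)$ have distinct degrees. So $\dim Y=|I'|$, and $\ell$ is injective on $Y$. By Lemma~\ref{lem:ell},
\begin{equation}\label{eq:s}
s_n(a)\ge\dim\bigl(Y\cap\Sel(X)\bigr)-1 .
\end{equation}
Both $Y$ and $\Sel(X)$ lie in $H^1(\tilde\Gamma,X)$, whose dimension is at most $\sum_{m\in\cN}h_m$. If $p$ is regular, this sum is $|I'|$. Then $Y$ is the whole space, and \eqref{eq:s} is the last assertion of the proposition.

In general, $h_m-\dim S(m)$ is $1$ if $m\in I$ and $L(m)=0$, and is $0$ otherwise. So Lemma~\ref{lem:dim} gives
\begin{align*}
\dim\bigl(Y\cap\Sel(X)\bigr)\ \ge\ &\#\{m\in I':L(m)\ne0\}\\
&-\#\{m\in I\cap\cN:\ m\text{ even},\ L(m)=0\}-\dim\Sh[\la].
\end{align*}
There are at least $n/2-1$ odd integers in $[m_0,d-1]$. By \eqref{eq:L} and Lemma~\ref{lem:I}, the first count is at least $n/2-1-i(p)$, and the second is at most $i(p)$. Together with \eqref{eq:s}, this proves the proposition.
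\end{proof}

\section{Counting exceptional curves}\label{sec:count}

Let $\Wr_n\in\F_p[A,B,t]$ be the Wronskian with respect to $t$ of the $n$ forms $f_m$. Their degrees are distinct and less than $p$. So the leading coefficient of $\Wr_n$ in $t$ is a non-zero Vandermonde determinant, and we scale it to be $1$. The degrees are less than $2n$ and have the same parity, so $\Wr_n$ is a form of degree
\[
D=\sum_m\deg f_m-\binom n2\le\frac{n(n+1)}2 .
\]
Furthermore,
\begin{equation}\label{eq:boundary}
\Wr_n\equiv t^D\pmod{AB(A+B)}.
\end{equation}
If $s_n(a)>0$, then $\Wr_n(a,1,q(a))=0$. When $s_n(a)$ is large, much more is true.

\begin{lemma}\label{lem:wronskian}
Let $s$ be an integer and $s_0$ a real number with $0\le s_0<s$. Let $P$ be the product of those irreducible factors of $\Wr_n$, monic in $t$, whose multiplicity exceeds $s_0^2$. Then the number of $a$ with $s_n(a)\ge s$ and $P(a,1,q(a))\ne0$ is at most
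\[
\frac{3D^2}{2(s-s_0)^2(s+2s_0)} .
\]
\end{lemma}

\begin{proof}
Put $(A,B)=(x,1)$, and let $\alpha_1,\dots,\alpha_D$ be the roots of $\Wr_n$ in an algebraic closure of $k=\F_p(x)$.

We first show that these roots are separable over $k$. If a root $\alpha$ is not, then $k(\alpha)$ has a $k$-derivation $\partial$ with $\partial\alpha=1$. Acting on coefficients, $\partial$ preserves the $k(\alpha)$-span of the $f_m$. If a polynomial vanishes at $t=\alpha$ to order exactly $j$, with $0<j<p$, then its image under $\partial$ vanishes to order exactly $j-1$. So the $n$ orders of vanishing that occur in the span are $0,1,\dots,n-1$. But then $\Wr_n$ does not vanish at $\alpha$, a contradiction.

Consequently, a root of $\Wr_n$ that is not a root of $P$ has multiplicity at most $\mu=\lfloor s_0^2\rfloor$. Also, the product
\[
\Pi=\prod_{(i,j):\ \alpha_i\ne\alpha_j}(\alpha_i-\alpha_j)
\]
is a non-zero element of $k$. The $\alpha_i$ are integral over $\F_p[x]$, and the $\alpha_i/x$ are integral at infinity. So $\Pi$ is a polynomial of degree at most $D^2$. We show that it vanishes to high order at each $a$ counted in the lemma.

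After a constant change of basis, $s$ of the $f_m$ have the form $g+(x-a)g'$, where $g\in\F_p[t]$ is divisible by $(t-q)^n$ and $g'\in\F_p[x,t]$. Expand the Wronskian multilinearly, and consider a term involving $j$ of the polynomials $g$. These can be recombined so as to vanish at $q$ to orders at least $n,n+1,\dots,n+j-1$. They are differentiated distinct numbers of times, each at most $n-1$. So the term is divisible by $t-q$ to the power $\sum_{l<j}(2l+1)=j^2$. Thus
\[
\Wr_n\in\sum_{j=0}^s(x-a)^{s-j}(t-q)^{j^2}\,\F_p[x,t],
\]
and the coefficient of $(t-q)^i$ in $\Wr_n$ vanishes at $x=a$ to order at least $s-\sqrt i$.

Extend the valuation $\operatorname{ord}_a$ to $\overline k$, and number the roots so that the numbers $v_l=\operatorname{ord}_a(\alpha_l-q)\ge0$ are non-increasing. The function $s-\sqrt i$ is convex, so it lies below the Newton polygon. That is,
\[
\sum_{l>i}v_l\ge s-\sqrt i\qquad(i\ge0).
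\]
If $v_l>0$, then $\alpha_l$ is not a root of $P$, since $P(a,1,q)\ne0$. Hence at least $l-\mu$ indices $l'<l$ have $\alpha_{l'}\ne\alpha_l$, and for these $\operatorname{ord}_a(\alpha_l-\alpha_{l'})\ge v_l$. Therefore
\[
\tfrac12\operatorname{ord}_a\Pi\ \ge\ \sum_{l>\mu}(l-\mu)v_l
\ =\ \sum_{i\ge\mu}\sum_{l>i}v_l
\ \ge\ \int_{s_0^2}^{s^2}(s-\sqrt y)\,dy
\ =\ \frac{(s-s_0)^2(s+2s_0)}3 .
\]
Summing over $a$ gives the lemma.
\end{proof}

It remains to count the points $(a,q(a))$ on a given curve. For $P=t$, the following bound is that of \cite{Mi,HB}.

\begin{lemma}\label{lem:stepanov}
Let $P\in\F_p[x,t]$ be monic in $t$, and suppose that its degree in $t$ and its total degree are both equal to $g$. Then $P(a,q(a))=0$ for at most $O((gp)^{2/3})$ values of $a$.
\end{lemma}

\begin{proof}
By the binomial theorem $q(a)=Q(a)$, where $Q(x)=\sum_{j=1}^{p-1}(-x)^j/j$. This polynomial satisfies $x(x+1)Q'=x^p-x$. We may assume that $g\ge1$. Let $N$ be the least integer with $N^3>4gp$. We may assume that $N^2\le p$, since otherwise the bound is trivial. Put $M=\lfloor p/N\rfloor\ge N$.

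Let $\mathcal D$ be the derivation $x(x+1)\partial_x+(x_1-x)\partial_t$ of $\F_p[x,x_1,t]$. We look for $\Phi\ne0$, of degrees less than $M,N,N$ in $x,x_1,t$ respectively, such that
\[
(\mathcal D^j\Phi)(x,x,t)\equiv0\pmod P\qquad(0\le j<M).
\]
The left side has total degree less than $4M$. So these are at most $4gM^2$ linear conditions on $MN^2>4gM^2$ unknowns, and $\Phi$ exists. Put $\Theta(x)=\Phi(x,x^p,Q(x))$. Then
\[
\bigl(x(x+1)\tfrac{d}{dx}\bigr)^j\Theta=(\mathcal D^j\Phi)(x,x^p,Q(x)).
\]
Hence $\Theta$ vanishes to order at least $M$ at each $a$ being counted. If $\Theta\ne0$, the number of such $a$ is at most $(M+2Np)/M\le1+4N^2$, as required.

Suppose that $\Theta=0$, and let $\Phi_0(x,t)\ne0$ be the coefficient of the lowest power of $x_1$ occurring in $\Phi$. Then $\Phi_0(x,Q(x))\equiv0\pmod{x^p}$. Substitute $x=\exp(-t)-1$, working modulo $t^p$, so that $Q(x)$ becomes $t$. We obtain a non-trivial relation
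\[
\sum_{i<M,\ j<N}c_{ij}\,t^j\exp(-it)\equiv0\pmod{t^p}.
\]
Comparing coefficients of $t^l/l!$, we find that $\sum c_{ij}G^{(j)}(-i)=0$ for every polynomial $G$ of degree less than $MN$. This contradicts Hermite interpolation.
\end{proof}

\section{Shafarevich-Tate groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\rho\ge2$. If $\dim\Sh_a[\la]\le r$, then $s_n(a)\ge n/2-\rho$ by Proposition~\ref{prop:global}. With either choice of $n$ below, the asserted bound exceeds $p$ unless $4n\le p-5$. So we may assume this inequality.

(a) Apply Lemma~\ref{lem:wronskian} with $n=32\rho$, $s=15\rho$ and $s_0=13.2\rho$. Then $D\le520\rho^2<3s_0^2$, so $P$ has degree at most $2$. By \eqref{eq:boundary}, $P$ is congruent to a power of $t$ modulo each of $A$, $B$ and $A+B$. A form of degree at most $2$ with this property is itself a power of $t$. Hence $P(a,1,q(a))\ne0$ whenever $F_a$ is wild. The number of wild curves in question is therefore at most
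\[
\frac{3\cdot520^2}{2\cdot1.8^2\cdot41.4}\,\rho<3100\rho .
\]

(b) Take $n=8\rho$, $s=3\rho$ and $s_0=\rho/4$. Then $D\le32\rho^2+4\rho\le34\rho^2$, so $\deg P\le544$. By Lemma~\ref{lem:stepanov}, $P(a,1,q(a))=0$ for only $O(p^{2/3})$ values of $a$. By Lemma~\ref{lem:wronskian}, the remaining values number at most
\[
\frac{3(32\rho+4)^2}{2\cdot2.75^2\cdot3.5\,\rho}\le60\rho+16 .\qedhere
\]
\end{proof}

From now on $p$ is regular. For $m$ in the set $\cM$ of \eqref{eq:M}, let $k(m)\le\infty$ be the supremum of the $k$ with $S(m)\subset S^k$. The $\cO$-module $\Sh[p^\infty]$ is a direct sum of $\dim\Sh[\la]$ modules, each isomorphic to some $\cO/\la^k$ or to $\cO[1/p]/\cO$. Since
\begin{equation}\label{eq:layer}
S^k/S^{k+1}\simeq\vp^{k-1}\Sh[\la^k]/\vp^k\Sh[\la^{k+1}],
\end{equation}
the number of summands $\cO/\la^k$ is the number of $m\in\cM$ with $k(m)=k$.

\begin{lemma}\label{lem:partner}
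If $k(m)\le p-1$, there is a unique $m'\in\cM$ with
\[
k(m)=k(m')=p-m-m' ,
\]
and $m'\ne m$. We call $m'$ the partner of $m$.
\end{lemma}

\begin{proof}
The Cassels-Tate pairing $[\ ,\ ]$ on $\Sh[p^\infty]$ is alternating and $\Delta$-invariant. It satisfies $[\vp x,y]=-[x,\vp y]$, and its kernel is the divisible subgroup. Hence
\[
(\vp^{k-1}x,\vp^{k-1}y)\mapsto[\vp^{k-1}x,y]\qquad(x,y\in\Sh[\la^k])
\]
is a perfect $(-1)^k$-symmetric pairing on \eqref{eq:layer}; compare \cite[Section 5]{MT}. By invariance, it can pair $S(m)$ non-trivially with $S(m')$ only if $m+m'+k\equiv1\pmod{p-1}$. Take $k=k(m)$, and choose $m'$ so that the pairing is non-trivial. As $m$ and $m'$ are odd, so is $k$. The pairing is therefore alternating, and $m'\ne m$. Then $1\le p-m-m'\le p-1$, so the congruence gives $k=p-m-m'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Apply Theorem~\ref{thm:main}(b) with $r=\lfloor p/121\rfloor$. For large $p$, more than half of the $a$ have $r_a=\dim\Sh_a[\la]>p/121$. The upper bounds and the bound for the rank follow from \eqref{eq:faddeev}.

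By Lemma~\ref{lem:partner}, the summands $\cO/\la^k$ with $k\le p-1$ have total length $\sum(p-2m)$, taken over the $m$ with $k(m)\le p-1$. Each other summand contributes $p-1$ to the length of $\Sh_a[p]$, and $p-1>p-2m$ for all $m\in\cM$. So this length is at least the sum of the $r_a$ smallest numbers $p-2m$ with $m\in\cM$. That sum is
\[
\sum_{j=0}^{r_a-1}(e-2+4j)\ge2r_a^2-3r_a ,
\]
which exceeds $p^2/7400$ for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We may assume that $p$ is large and $N\le p^{1/6}$. The product of the $\Wr_n$ with $n\le4N+1$ has degree $O(N^3)$. By Lemma~\ref{lem:stepanov}, it vanishes at $(a,1,q(a))$ for only $O(N^2p^{2/3})$ values of $a$. Fix any other $a$. For each $n\le4N+1$ we then have $s_n(a)=0$, and so $\dim\Sel(X)\le1$ by Proposition~\ref{prop:global}.

Let $m_1>m_2>\cdots$ be the elements of $\cM$. For $1\le j\le N$, choose $n$ so that $d+1-n=m_{2j}$. Then $n\le4j+1$ and $\cM\cap\cN=\{m_1,\dots,m_{2j}\}$. By Lemma~\ref{lem:dim}, $\dim\Sel(X)$ is the number of $m$ in this set with $k(m)>d+n-m$. By Lemma~\ref{lem:partner}, the other $m$ in the set are exactly those that have a partner in the set. So $\dim\Sel(X)$ is even, and hence zero. Thus $m_1,\dots,m_{2j}$ are paired among themselves.

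As this holds for every $j\le N$, the partner of $m_{2j-1}$ is $m_{2j}$, and
\[
k(m_{2j-1})=k(m_{2j})=p-m_{2j-1}-m_{2j}=e+8(j-1).
\]
Any other $m\in\cM$ either has $k(m)\ge p$, or has a partner outside $\{m_1,\dots,m_{2N}\}$. In both cases $k(m)\ge e+8N$. The theorem follows from \eqref{eq:layer}.
\end{proof}

\begin{thebibliography}{HHO}

\bibitem[Ax]{Ax} J. Ax, \emph{Zeros of polynomials over local fields: the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem[Fa]{Fa} D. K. Faddeev, \emph{Invariants of divisor classes for the curves $x^k(1-x)=y^l$ in an $l$-adic cyclotomic field}, Trudy Mat. Inst. Steklov. \textbf{64} (1961), 284--293.

\bibitem[FF]{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

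\bibitem[FS]{FS} E. V. Flynn and A. Shnidman, \emph{Arbitrarily large $p$-torsion in Tate-Shafarevich groups}, with an appendix by T. Fisher, J. Inst. Math. Jussieu.

\bibitem[FJ]{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[GW]{GW} A. Ghosh and K. Ward, \emph{The number of roots of polynomials of large degree in a prime field}, arXiv:1210.1893.

\bibitem[HHO]{HHO} W. Hart, D. Harvey and W. Ong, \emph{Irregular primes to two billion}, Math. Comp. \textbf{86} (2017), 3031--3049.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, Analytic number theory, Vol. 2, Birkh\"auser, 1996, 451--463.

\bibitem[Ih]{Ih} Y. Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. \textbf{123} (1986), 43--106.

\bibitem[Ki]{Ki} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Birkh\"auser, 2006, 459--496.

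\bibitem[LM]{LM} B. Levitt and W. G. McCallum, \emph{Yet more elements in the Shafarevich-Tate group of the Jacobian of a Fermat curve}, Computational arithmetic geometry, Contemp. Math. \textbf{463}, Amer. Math. Soc., 2008.

\bibitem[Mc]{Mc} W. G. McCallum, \emph{On the Shafarevich-Tate group of the Jacobian of a quotient of the Fermat curve}, Invent. Math. \textbf{93} (1988), 637--666.

\bibitem[MT]{MT} W. G. McCallum and P. Tzermias, \emph{On Shafarevich-Tate groups and the arithmetic of Fermat curves}, arXiv:math/0210483.

\bibitem[Mi]{Mi} D. A. Mit'kin, \emph{An estimate for the number of roots of some comparisons by the Stepanov method}, Mat. Zametki \textbf{51} (1992), no. 6, 52--58.

\bibitem[Se]{Se} S. Sen, \emph{Lie algebras of Galois groups arising from Hodge-Tate modules}, Ann. of Math. \textbf{97} (1973), 160--170.

\bibitem[Sr]{Sr} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

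\bibitem[Sh]{Sh} J. Shu, \emph{Root numbers for the Jacobian varieties of Fermat curves}, J. Number Theory \textbf{226} (2021).

\bibitem[Ta]{Ta} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Wa]{Wa} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem[We]{We} A. Weil, \emph{Jacobi sums as ``Gr\"ossencharaktere''}, Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.

\bibitem[Wi]{Wi} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 59--89.

\end{thebibliography}
\end{document}
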